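\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\bt}{\textup{\textsf{bt}}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GS}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Graph Genus, Thickness Parameters,\\ and the Heawood Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place the vertices of a graph on a circle, and colour the edges so that no two chords of one colour cross. The least number of colours that suffices for some placement is the \emph{book thickness}. If each colour class only has to be planar, the resulting parameter is the \emph{thickness}. This paper determines the asymptotic maximum of both parameters for graphs of given genus, and for graphs with a given number of edges.

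We first prove that the maximum book thickness of a graph of genus $\gamma$ is $(1+o(1))\sqrt{12\gamma}$, which is asymptotically the Heawood number. This answers the asymptotic form of a question of Endo (1997). For graphs with $m$ edges the maximum is $(1+o(1))\sqrt{2m}$. We then prove that the corresponding maxima for thickness are $(1+o(1))\sqrt{\gamma/3}$ and $(1+o(1))\sqrt{m/16}$. The last result establishes the asymptotic form of a conjecture of Dean, Hutchinson and Scheinerman (1991). Together, these results solve four problems posed by Dujmovi\'c and Wood [\emph{Discrete Comput.\ Geom.}\ 37(4):641--670, 2007].
\end{abstract}

\section{Introduction}

The map colour theorem \cite{RY} says that the largest chromatic number of a graph of genus $\gamma\geq1$ is the \emph{Heawood number}
\[
h(\gamma):=\bigl\lfloor\tfrac12\bigl(7+\sqrt{1+48\gamma}\bigr)\bigr\rfloor=(1+o(1))\sqrt{12\gamma}\enspace.
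\]
The same extremal question can be asked of any graph parameter. For thickness and book thickness, two standard measures of nonplanarity, the answer has been known only up to a constant factor since the early 1990s \cite{DH,MalitzGenus}.

Dujmovi\'c and Wood \cite{DW} solved the analogous problem for treewidth. They found that, among graphs of treewidth $k\geq3$, book thickness and chromatic number have the same maximum. They offered this as evidence bearing on a question of Endo \cite{Endo}: is the maximum book thickness on each orientable surface equal to the Heawood number? They also asked for the asymptotic maximum of thickness, geometric thickness and book thickness in terms of the genus, and in terms of the number of edges.

We solve these asymptotic problems for thickness and for book thickness. In particular, the value proposed by Endo is asymptotically correct. The complete graphs that are extremal for colouring attain only half of this value. It is attained instead by random graphs of small density.

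Section~\ref{sec:background} gives definitions and the published results that we use. Our theorems are stated in Section~\ref{sec:results}, and the method is outlined in Section~\ref{sec:approach}. Sections~\ref{sec:books}--\ref{sec:lower} treat book thickness, Section~\ref{sec:thickness} treats thickness, and Section~\ref{sec:open} lists what remains open.

\section{Background}\label{sec:background}

Graphs are finite and simple, and genus means orientable genus. As in \cite{DW}, $\EE_m$ denotes the graphs with at most $m$ edges, $\GS_\gamma$ denotes the graphs of genus at most $\gamma$, and the value of a parameter on a class is its maximum over the class. By Euler's formula, an $n$-vertex graph in $\GS_\gamma$ has at most $3n+6\gamma$ edges.

The \emph{thickness} $\theta(G)$ is the least number of planar graphs whose union is $G$. A \emph{placement} of $G$ puts the vertices at distinct points of a circle, identified with $\mathbb{R}/\mathbb{Z}$, and draws the edges as chords. A linear ordering of $V(G)$ is regarded as a placement in that order. A \emph{page} is a set of pairwise noncrossing edges, and a \emph{twist} is a set of pairwise crossing edges. Edges with a common end do not cross. The \emph{book thickness} $\bt(G)$ is the least number of pages that partition $E(G)$ in some placement.

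\begin{observation}\label{obs:arcs}
Let $I$ and $J$ be disjoint arcs. A set of edges between $I$ and $J$ whose largest twist has size $k$ fits on $k$ pages.
\end{observation}

\begin{proof}
Direct both arcs along the circle. Edges $xy$ and $x'y'$ with $x<x'$ in $I$ cross if and only if $y<y'$ in $J$. So twists are the chains of a partial order. Colour each edge by the size of the longest chain that ends with it.
\end{proof}

Let $L(\mu)$ be the length of the longest increasing subsequence of a uniformly random permutation whose length is Poisson with mean $\mu$. It is stochastically increasing in $\mu$. Besides the regularity and counting lemmas \cite{Lovasz}, we use the following four results.

\begin{known}[\cite{Hammersley,LS,VK}]\label{known:lis}
As $\mu\to\infty$, $L(\mu)/\sqrt\mu$ tends to $2$ in probability.
\end{known}

\begin{known}[Yannakakis \cite{Y89}]\label{known:planar}
The graph of a triangulated disc has a vertex ordering in which the edges fit on five pages and the boundary vertices appear in their cyclic order.
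\end{known}

This is the output of the simpler, five-page algorithm in \cite{Y89}, which lays out the outer cycle first and then inserts the other vertices; see also \cite[Section~3]{Framed}. Any constant in place of five would serve.

\begin{known}[\cite{AG,RT}]\label{known:genus}
For fixed $p\in(0,1)$, with probability tending to $1$, the random graph $G(n,p)$ has genus $(1+o(1))pn^2/12$.
\end{known}

\begin{known}[Kahn \cite{Kahn}]\label{known:kahn}
For all $r$ and $\eta>0$ there is $\zeta>0$ with the following property. Suppose that the edges of a hypergraph have size at most $r$ and carry nonnegative weights with sum $W$. Suppose that the edges through any vertex have total weight at most $1$, and the edges through any two vertices have total weight at most $\zeta$. Then there is a matching of size at least $(1-\eta)W$.
\end{known}

\section{Main Results}\label{sec:results}

Table~\ref{tab} sets our results beside those for treewidth.

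\begin{table}[h]
\caption{Maximum parameter values. The last two rows hold up to a factor $1+o(1)$.}\label{tab}
\begin{center}
\begin{tabular}{r|cc}\hline
class & thickness & book thickness\\\hline
treewidth $k\geq3$ \cite{DW} & $\lceil k/2\rceil$ & $k+1$\\
genus $\gamma$ & $\sqrt{\gamma/3}$ & $\sqrt{12\gamma}$\\
$m$ edges & $\sqrt{m/16}$ & $\sqrt{2m}$\\\hline
\end{tabular}
\end{center}
\end{table}

\begin{theorem}\label{thm:genus}
The maximum book thickness of a graph in $\GS_\gamma$ is asymptotically the Heawood number; that is,
\[\bt(\GS_\gamma)=(1+o(1))\sqrt{12\gamma}\enspace.\]
\end{theorem}

Heath and Istrail \cite{HI} obtained the bound $O(\gamma)$, which Malitz \cite{MalitzGenus} reduced to $O(\sqrt\gamma)$. Complete graphs give the lower bound $(1-o(1))\sqrt{3\gamma}$ \cite{BK}. For small genus it is known that $\bt(\GS_0)=4=h(0)$ \cite{Y89,Four,Y20} and $\bt(\GS_1)\leq7=h(1)$ \cite{Endo}.

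\begin{theorem}\label{thm:edges}
The maximum book thickness of a graph in $\EE_m$ satisfies
\[\bt(\EE_m)=(1+o(1))\sqrt{2m}\enspace.\]
\end{theorem}

The earlier upper bound is $72\sqrt m$, due to Malitz \cite{MalitzEdges}. Complete graphs again give half of the true value.

\begin{theorem}\label{thm:thickness}
The maximum thickness of a graph in $\EE_m$, and of a graph in $\GS_\gamma$, satisfy
\[\theta(\EE_m)=(1+o(1))\sqrt{m/16}\qquad\text{and}\qquad\theta(\GS_\gamma)=(1+o(1))\sqrt{\gamma/3}\enspace.\]
\end{theorem}

Dean, Hutchinson and Scheinerman \cite{DHS} obtained the bound $\sqrt{m/3}+3/2$ and conjectured $\sqrt{m/16}+O(1)$. Theorem~\ref{thm:thickness} proves the asymptotic form of this conjecture, which is the form considered in \cite{DW}. For genus, the bound $6+\sqrt{2\gamma-2}$ is due to Dean and Hutchinson \cite{DH}, and was refined by Xu and Zha \cite{XZ}.

\section{General Approach}\label{sec:approach}

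A graph in $\GS_\gamma$ with $o(\gamma)$ vertices has at most $(6+o(1))\gamma$ edges. For such graphs, the upper bound in Theorem~\ref{thm:genus} follows from Theorem~\ref{thm:edges}. In general the number of vertices is not bounded in terms of $\gamma$, and we cannot afford to lose a constant factor in reducing it. We use the following structure.

Let $\PP$ be a partition of $V(G)$ into nonempty \emph{blocks}, each with a linear order. The \emph{quotient} $G/\PP$ is the simple graph on the blocks in which two blocks are adjacent if an edge of $G$ joins them. Call $\PP$ \emph{tame} if:
\begin{enumerate}
\item[(T1)] every block with more than one vertex has degree at most $96$ in $G/\PP$, and
\item[(T2)] when the blocks are placed on disjoint arcs, each in its own order, the edges inside any one block fit on seven pages, and so do the edges between any two blocks.
\end{enumerate}
Condition (T2) does not depend on the order of the arcs, since two arcs have only one cyclic order.

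\begin{proposition}\label{prop:tame}
For $\gamma\geq1$, the graph $G$ of any triangulation of the closed orientable surface of genus $\gamma$ has a tame partition $\PP$ such that $G/\PP$ has at most $3600\gamma$ edges.
\end{proposition}

Given such a partition, we proceed as follows.
\begin{itemize}
\item The blocks of large degree are single vertices, and there are only $o(\gamma)$ of them. We place them uniformly at random, which costs $(1+o(1))\sqrt{12\gamma}$ pages.
\item We place each remaining block in a way that is correlated with its neighbours, which costs only $o(\sqrt\gamma)$ further pages.
\end{itemize}
The idea of splitting a surface graph into a planar part and $O(\gamma)$ bundles of parallel edges comes from Heath and Istrail \cite{HI}. Random orderings were introduced to this problem by Malitz \cite{MalitzEdges,MalitzGenus}.

\section{Constructions of Book Embeddings}\label{sec:books}

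In this section \emph{whp} means with probability tending to $1$ as $m\to\infty$, uniformly over the graphs concerned, with all other parameters fixed.

\subsection{Uniformly Random Placements}

The first lemma shows that grouping points into columns can only shorten increasing sequences. Its proof uses Lindeberg's replacement method. A \emph{chain} is a sequence of points that increases strictly in both coordinates.

\begin{lemma}\label{lem:compare}
Let $S_1,\dots,S_r$ partition $\{1,\dots,M\}$. Let $P_1,\dots,P_r$ be independent Poisson processes of intensity $\lambda$ on $[0,1]$. Then the length of the longest chain in $\bigcup_i(P_i\times S_i)$ is stochastically dominated by $L(\lambda M)$.
\end{lemma}

\begin{proof}
Fix $k$, and consider a row of $T\geq\lambda M$ independent slots. A \emph{coarse} slot holds the set $S_i$ with probability $\lambda/T$ for each $i$, and is otherwise empty. A \emph{fine} slot holds $\{s\}$ with probability $\lambda/T$ for each $s\in\{1,\dots,M\}$, and is otherwise empty. The row \emph{succeeds} if, from left to right, one can pick a strictly increasing sequence of $k$ numbers from distinct slots.

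Replacing one coarse slot by a fine slot does not decrease the probability of success. To see this, condition on the other slots. We may assume that they do not succeed by themselves. Let $W$ be the set of numbers that would give success if put in this slot. A coarse slot gives success with probability $(\lambda/T)\,|\{i:S_i\cap W\neq\emptyset\}|$, and a fine slot with probability $(\lambda/T)\,|W|$, which is at least as large.

Hence a row of fine slots is at least as likely to succeed as a row of coarse slots. Let $T\to\infty$. The nonempty coarse slots converge in distribution to the sequence of sets in the lemma. The nonempty fine slots converge to a sequence of independent uniform elements of $\{1,\dots,M\}$ whose length is Poisson with mean $\lambda M$. Breaking ties at random turns this sequence into a uniformly random permutation, and preserves every strictly increasing subsequence.
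\end{proof}

In a \emph{uniform placement}, the positions of the vertices are independent and uniform on $\mathbb{R}/\mathbb{Z}$.

\begin{lemma}\label{lem:twist}
Fix disjoint arcs $I$ and $J$ of lengths $\alpha,\beta>0$, where $\alpha+\beta<1$. Let $G\in\EE_m$ have maximum degree at most $m^{3/4}$. In a uniform placement of $G$, whp every twist between $I$ and $J$ has size at most
\[\frac{\alpha+\beta}{1-\alpha-\beta}\sqrt{2m}\enspace.\]
\end{lemma}

\begin{proof}
Expose the vertices in $J$ and their positions. The sum of their degrees has mean at most $2\beta m$ and variance at most $\sum_v\deg(v)^2\leq2m^{7/4}$. So whp the number $M$ of edges with exactly one end in $J$ is at most $(2\beta+o(1))m$. Number these edges $1,\dots,M$ in the order of their ends in $J$, breaking ties arbitrarily. For a vertex $v$ outside $J$, let $S_v$ be the set of numbers of its edges.

The vertices outside $J$ fall in $I$ independently, each with probability $\alpha/(1-\beta)$ and at a uniform position. Let $\lambda:=\alpha/(1-\alpha-\beta)$. Then $1-e^{-\lambda}\geq\lambda/(1+\lambda)=\alpha/(1-\beta)$. So we can couple the placement with independent Poisson processes $P_v$ on $I$, each with $\lambda$ points in expectation, such that the position of $v$ belongs to $P_v$ whenever it lies in $I$.

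A twist between $I$ and $J$ gives a chain in $\bigcup_v(P_v\times S_v)$. By Lemma~\ref{lem:compare} and Theorem~\ref{known:lis}, whp its size is at most $(2+o(1))\sqrt{2\lambda\beta m}$. The result follows, since
\[2\sqrt{\lambda\beta}\leq\frac{\alpha+\beta}{\sqrt{1-\alpha-\beta}}<\frac{\alpha+\beta}{1-\alpha-\beta}\enspace.\qedhere\]
\end{proof}

The next proposition gives the upper bound in Theorem~\ref{thm:edges}. We group nearly parallel chords, as in the usual book embedding of a complete graph \cite{BK}.

\begin{proposition}\label{prop:random}
Fix $\eps>0$. In a uniform placement of a graph in $\EE_m$, whp the edges fit on $(1+\eps)\sqrt{2m}$ pages.
\end{proposition}

\begin{proof}
At most $2m^{1/4}$ vertices have degree greater than $m^{3/4}$. Use one page for the edges at each of them, and delete these edges. Fix a large even integer $r$, and let $w:=1/r$. The \emph{length} of an edge is the distance between its ends along the circle. An edge is \emph{short} if its length is less than $w$, and \emph{long} otherwise.

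For $0\leq i<r$, let \emph{band} $i$ consist of the long edges whose ends $x,y$ satisfy $x+y\in[iw,(i+1)w)$ modulo $1$. By rotational symmetry it suffices to consider band $0$. Represent positions in $[-\frac12,\frac12)$. If $x,y\geq0$ then both lie in $[0,w)$, and if $x,y<0$ then both lie in $[-\frac12,-\frac12+w)$. In either case the edge would be short. So each edge in band $0$ has ends $x<0\leq y$, and $0\leq x+y<w$ as real numbers.

A twist in band $0$ therefore has ends $x_1<\dots<x_k<0\leq y_1<\dots<y_k$, with
\[(x_k-x_1)+(y_k-y_1)=(x_k+y_k)-(x_1+y_1)<w\enspace.\]
Hence it runs between two disjoint half-open arcs of total length at most $w+4w^2$ whose endpoints are multiples of $w^2$. The number of such pairs of arcs depends only on $r$. By Lemma~\ref{lem:twist} and Observation~\ref{obs:arcs}, whp the number of pages needed for all $r$ bands is at most
\[r\cdot\frac{w+4w^2}{1-w-4w^2}\sqrt{2m}=(1+O(w))\sqrt{2m}\enspace.\]

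Now consider the short edges. There are two partitions of the circle into arcs of length $2w$ whose endpoints are multiples of $w$. Each short edge lies within an arc of one of them. Fix one partition, and bisect its arcs repeatedly. For $j\geq0$ let $\alpha_j:=2^{-j}w$. An edge has \emph{level} $j$ if it joins the two halves of one of the arcs of length $2\alpha_j$.

Whp every edge has length at least $m^{-2}$, so that only levels with $2^j\leq m^2$ occur. These levels involve at most $rm^2$ arcs. Let $k:=\lceil6\alpha_j\sqrt m+3\log_2m\rceil$. The probability that the halves of a given arc of length $2\alpha_j$ are joined by a twist of size $k$ is at most
\[\binom mk\frac{(2\alpha_j^2)^k}{k!}\leq\Bigl(\frac{2e^2\alpha_j^2m}{k^2}\Bigr)^k\leq2^{-k}\leq m^{-3}\enspace.\]
So whp this happens for no arc. Edges of one level in different arcs do not cross. By Observation~\ref{obs:arcs}, summing over the levels and the two partitions, the short edges fit on $24w\sqrt m+O(\log^2m)$ pages. The result follows if $r$ is large enough.
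\end{proof}

\subsection{Vertices of Small Degree}

Vertices of bounded degree can be added to a uniform placement at negligible cost.

\begin{lemma}\label{lem:cheap}
Fix an integer $d\geq1$ and $\eps>0$. Let $H\in\EE_m$, and let $X$ be the set of vertices of degree greater than $d$. There is a random placement of $H$, whose restriction to $X$ is uniform, such that whp the edges not in $H[X]$ fit on $\eps\sqrt m$ pages, where no two edges on a page share a vertex outside $X$.
\end{lemma}

\begin{proof}
As before, $2m^{1/4}$ pages take the edges at vertices of degree greater than $m^{3/4}$; these vertices lie in $X$ when $m$ is large. Let $F$ be the set of the other edges not in $H[X]$.

Two edges of $F$ \emph{conflict} if they have ends outside $X$ that are equal or adjacent. Each edge conflicts with fewer than $D:=2d^2$ others. So $F$ can be partitioned into conflict-free colour classes $F_0,\dots,F_{D-1}$. Each component of $(V(H),F_c)$ is a star, possibly with one vertex. Choose its centre so that all its other vertices lie outside $X$. The ends of an edge in $F_c$ lie in different stars of every other colour. Otherwise they would be two non-central vertices of one star, whose edges would then conflict.

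Fix a large even integer $q$. For each colour $c$ and each star of that colour, independently choose a uniform $s\in\{0,\dots,q-1\}$. Set $s_c(v):=s$ for the centre $v$, and $s_c(v):=q-1-s$ for the other vertices $v$ of the star. Divide the circle into equal arcs numbered $0,\dots,q^D-1$. Place each vertex $v$ at an independent uniform point of the arc numbered
\[a(v):=\sum_{c}s_c(v)\,q^c\enspace.\]
No star contains two vertices of $X$, so the placement of $X$ is uniform.

Fix $c$. A \emph{cell} is a pair $\{a,b\}$ of arc numbers whose base-$q$ digits in position $c$ sum to $q-1$. Since $q$ is even, $a\neq b$. For $uv\in F_c$, the pair $\{a(u),a(v)\}$ is uniform over the $q^{2D-1}/2$ cells. This pair depends on fewer than $2D$ stars, and each star meets at most $dm^{3/4}$ edges of $F$. So the number of edges of $F_c$ in a given cell has variance $O(m^{7/4})$. By Chebyshev's inequality, whp every cell contains at most $M:=4m/q^{2D-1}$ edges of $F_c$.

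Given the numbers $a(v)$, the orders within the arcs are independent and uniform. So a given cell contains a twist of $F_c$ of size $k:=\lceil4\sqrt M\rceil$ with probability at most $M^k/(k!)^2\leq(e^2/16)^k$. Thus whp $4\sqrt M$ pages suffice for each cell.

Distinct cells with the same sum $a+b$ are nested, so they can share pages. The digits of $a$ and $b$ in position $c$ have a fixed sum, so $a+b$ takes at most $(2q)^{D-1}$ values. Summing over $c$, the number of pages used for $F$ is at most
\[D\,(2q)^{D-1}\cdot4\sqrt M=D\,2^{D+2}\sqrt{m/q}\enspace.\]
This is at most $\frac12\eps\sqrt m$ if $q$ is large enough. Each of these pages is contained in some $F_c$, so its edges share no vertex outside $X$.
\end{proof}

\section{Graphs on Surfaces}\label{sec:surfaces}

\subsection{Proof of Proposition~\ref{prop:tame}}

Condition (T1) is obtained by greedy merging, in the manner of Guillemot and Marx \cite{GM}. Given an ordering of $V(G)$ and a set $Z\subseteq V(G)$, a \emph{$Z$-partition} is a partition of the ordering into intervals in which each vertex of $Z$ is a block by itself.

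\begin{lemma}\label{lem:merge}
Let $z\geq\max\{1,|Z|\}$. Suppose that, for all $N$, every $Z$-partition with $N$ blocks has at most $12N+z$ edges in its quotient. Then some $Z$-partition satisfies \textup{(T1)} and has at most $74z$ edges in its quotient.
\end{lemma}

\begin{proof}
The partition into single vertices satisfies (T1). Take a $Z$-partition that satisfies (T1) with the least number $N$ of blocks. Merging two blocks does not increase the degree of any other block. So any two consecutive blocks that avoid $Z$ have degree sum greater than $96$. There are at least $N-1-2z$ such pairs, and each block is in at most two of them. Hence $96(N-1-2z)\leq4(12N+z)$, which gives $12N\leq73z$.
\end{proof}

A \emph{bordered surface} is a finite simplicial complex $\Sigma$ homeomorphic to a connected orientable surface with nonempty boundary. Let $\ell(\Sigma)\geq3$ be its number of boundary edges, which is also its number of boundary vertices. Let $\chi(\Sigma)$ be its Euler characteristic, and let $\kappa(\Sigma):=\max\{0,-\chi(\Sigma)\}$. Thus $\kappa(\Sigma)=-\chi(\Sigma)$ unless $\Sigma$ is a disc.

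Removing one open triangle from a triangulated closed surface of genus $\gamma\geq1$ leaves a bordered surface with the same graph, and with $\ell=3$ and $\kappa=2\gamma-1$. So Proposition~\ref{prop:tame} follows from the next lemma.

\begin{lemma}\label{lem:surface}
The graph $G$ of a bordered surface $\Sigma$ has a tame partition in which each boundary vertex is a block by itself, and whose quotient has at most $148\,(\ell(\Sigma)+12\kappa(\Sigma))$ edges.
\end{lemma}

\begin{proof}
Write $\ell:=\ell(\Sigma)$ and $\kappa:=\kappa(\Sigma)$. Observe that if an ordering is split into $N$ intervals, then each page contributes at most $2N$ edges to the quotient, since these edges form an outerplanar graph. If $\Sigma$ is a disc, we may therefore take the ordering from Theorem~\ref{known:planar} and apply Lemma~\ref{lem:merge}, with $Z$ the set of boundary vertices and $z=\ell$. Now suppose that $\Sigma$ is not a disc. We use induction on $\kappa$.

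\medskip\noindent\emph{Step 1: Growing discs.}
Let $\Sigma$ have $b$ boundary cycles. Cap each of them with a cone over a new vertex, to obtain a closed surface. In this surface choose pairwise disjoint subcomplexes $D_1,\dots,D_b$, where $D_i$ is a closed disc containing the $i$-th cap, with as many triangles as possible. The remaining triangles form a subcomplex $\Omega$ of $\Sigma$. It is homeomorphic to $\Sigma$, and its boundary cycles are $C_i:=\partial D_i$. A \emph{link} is an edge of $\Omega$ that is not in $\partial\Omega$ but has both ends in $\partial\Omega$.

Let $uv$ be an edge of $C_i$, and let $uvw$ be the triangle of $\Omega$ that contains it. We claim that $uw$ and $vw$ are links. If $w\notin\partial\Omega$, then the triangle meets the discs only in $uv$, and it can be added to $D_i$. If exactly one of $uw$ and $vw$ is in $\partial\Omega$, then the triangle meets the discs only in a two-edge path of $C_i$, and again it can be added to $D_i$. If both are in $\partial\Omega$, then $\Omega$ is a single triangle, although $\Sigma$ is not a disc. This proves the claim.

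\medskip\noindent\emph{Step 2: Cutting along the links.}
Cut $\Omega$ along all the links. Each cut doubles one edge and both of its ends. So the result is simplicial, and each cut increases the Euler characteristic by $1$. The resulting pieces are bordered surfaces.

By the claim, each triangle on an edge of $\partial\Omega$ is a piece by itself, with two sides that come from links. Call these pieces \emph{thin}. Let $\Sigma_1,\dots,\Sigma_p$ be the other pieces, where possibly $p=0$. All their boundary edges come from links, and their interior vertices are exactly the interior vertices of $\Omega$. Each link has two sides, so
\[\kappa=-\chi(\Omega)=\sum_{j=1}^p\bigl(\tfrac12\ell(\Sigma_j)-\chi(\Sigma_j)\bigr)\enspace,\]
as each thin piece contributes $\frac22-1=0$. The $j$-th term is at least $\frac16\ell(\Sigma_j)+\kappa(\Sigma_j)$; when $\Sigma_j$ is a disc, this holds because $\ell(\Sigma_j)\geq3$. With $\ell^*:=\sum_j\ell(\Sigma_j)$, we obtain
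\begin{equation}\label{eq:euler}
\tfrac16\ell^*+\sum_j\kappa(\Sigma_j)\leq\kappa\enspace.
\end{equation}
In particular $\kappa(\Sigma_j)<\kappa$, so the lemma holds for each $\Sigma_j$.

\medskip\noindent\emph{Step 3: Ordering the discs and listing the links.}
Let $G_0$ be the subgraph of $G$ induced by the vertices that lie in the discs. Each edge of $G_0$ lies in a disc or is a link. Orient the closed surface, and direct each $C_i$ so that $D_i$ is on its left. Write $x^+$ and $x^-$ for the successor and predecessor of $x$ on its cycle.

By Theorem~\ref{known:planar}, reversing the ordering if necessary, $D_i$ has a five-page ordering in which $C_i$ appears in its directed order. Delete the cone vertices and concatenate these orderings. This orders $V(G_0)$ so that all edges other than links fit on five pages.

Let $Z$ consist of the boundary vertices of $\Sigma$, the vertices that have a copy on the boundary of some $\Sigma_j$, and the first vertex of each disc in the ordering. Let $z:=2\ell+\ell^*$. Then $|Z|\leq z$, since $b\leq\ell$. Each block of a $Z$-partition lies in one disc $D_i$, and its vertices on $C_i$, if any, form a directed path in the order of the block.

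Walk once around $C_i$, just inside $\Omega$. On passing a link $xy$ at its end $x$, record the pair $(x,y)$. This gives a cyclic list for each $i$. A step from one pair $(x,y)$ to the next is of one of three types.
\begin{enumerate}
\item[(a)] It runs along the edge $xx^+$ of a thin triangle. The next pair is $(x^+,y)$.
\item[(b)] It crosses the corner of a thin triangle between its two links. The next pair is $(x,y^-)$.
\item[(c)] It crosses the corner at a boundary vertex of some $\Sigma_j$. The first entry stays equal to $x$, and $x\in Z$.
\end{enumerate}
Orientability is used in (b). The triangle lies on the right of its directed edge in $\partial\Omega$, and the walk turns anticlockwise about $x$, so the walk meets the link to the head of that edge first. Each edge of $\partial\Omega$ gives exactly one step of type (a) and one of type (b). There are $\ell^*$ steps of type (c).

\medskip\noindent\emph{Step 4: A tame partition of $G_0$.}
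Consider any $Z$-partition of $G_0$, with $N$ blocks. At most $N$ edges of $\partial\Omega$ join different blocks. So, over all the lists, the pair consisting of the block of $x$ and the block of $y$ changes at most $2N+\ell^*$ times. The links therefore contribute at most $2N+\ell^*+b\leq2N+z$ edges to the quotient. The five pages contribute at most $10N$. Thus the hypothesis of Lemma~\ref{lem:merge} holds.

We show that every $Z$-partition satisfies (T2). It suffices to consider the edges at a block $A$ with more than one vertex. Since $A$ avoids $Z$, the pairs $(x,y)$ with $x\in A$ form a consecutive part of one list, with steps of types (a) and (b) only. Along this part, $x$ weakly increases in the ordering. Meanwhile $y$ moves backwards along one cycle $C_j$ and uses no edge twice, so it passes from the first vertex of $C_j$ to the last at most once. Splitting there gives at most two sequences, in each of which $x$ weakly increases and $y$ weakly decreases.

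In one such sequence, the links from $A$ to any other given block do not cross. The links inside $A$ that are recorded with $x<y$ are nested, so they do not cross either. Two pages for the links and five for the other edges give (T2).

By Lemma~\ref{lem:merge}, $G_0$ has a tame $Z$-partition with at most $74z$ edges in its quotient.

\medskip\noindent\emph{Step 5: Gluing.}
Apply the induction hypothesis to each $\Sigma_j$, and add its blocks of interior vertices to the partition of $G_0$. This gives a partition $\PP$ of $V(G)$. Each boundary vertex of $\Sigma_j$ is a block by itself, and is a copy of a vertex in $Z$. So $G/\PP$ is obtained from the quotients of $G_0,\Sigma_1,\dots,\Sigma_p$ by identifying one-vertex blocks. This preserves (T1). It also preserves (T2), since the edges at a single vertex never cross. By \eqref{eq:euler}, the number of edges of $G/\PP$ is at most
\[74(2\ell+\ell^*)+148\Bigl(\ell^*+12\sum_j\kappa(\Sigma_j)\Bigr)\leq148\Bigl(\ell+2\ell^*+12\sum_j\kappa(\Sigma_j)\Bigr)\leq148(\ell+12\kappa)\enspace.\qedhere\]
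\end{proof}

\subsection{Proof of the Upper Bound in Theorem~\ref{thm:genus}}

Fix $\eps>0$, and let $G\in\GS_\gamma$ with $\gamma$ large. By adding vertices and edges, we may assume that $G$ is the graph of a simplicial triangulation of the surface of genus $\gamma$. Let $\PP$ be given by Proposition~\ref{prop:tame}, and let $H:=G/\PP$. Fix an integer $d\geq\max\{96,7200/\eps\}$, and let $X$ be the set of blocks of degree greater than $d$. Then $|X|\leq\eps\gamma$. By (T1), each block in $X$ is a single vertex. So $H[X]$ is a subgraph of $G$, and has at most $(6+3\eps)\gamma$ edges.

Take the random placement of $H$ from Lemma~\ref{lem:cheap}, with $m=3600\gamma$. Proposition~\ref{prop:random} applies to its restriction to $H[X]$. So for some outcome, $H[X]$ fits on $(1+\eps)\sqrt{(12+6\eps)\gamma}$ pages, and the other edges of $H$ fit on $60\eps\sqrt\gamma$ pages whose edges meet only in $X$.

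Replace each vertex of $H$ by a tiny arc that carries its block, in order. The pages of $H[X]$ are unchanged. Consider one of the other pages. Two edges of $G$ that belong to different edges of this page do not cross, since those edges of $H$ are either disjoint and noncrossing, or share a one-vertex block. By (T2), seven pages suffice for all the edges of $G$ that belong to this page. Seven more pages take the edges inside all the blocks. Hence
\[\bt(G)\leq(1+\eps)\sqrt{(12+6\eps)\gamma}+420\eps\sqrt\gamma+7\enspace.\]
Since $\eps$ is arbitrary, $\bt(\GS_\gamma)\leq(1+o(1))\sqrt{12\gamma}$.\qed

\section{Book Thickness Lower Bound}\label{sec:lower}

For one fixed ordering, the link between sparse random bipartite graphs and Theorem~\ref{known:lis} is well known \cite{Sepp,KLM}. We need a large twist in every ordering at once.

\begin{lemma}\label{lem:lower}
For each $\eps\in(0,1)$ there are $p\in(0,1)$ and an integer $s$ such that the following holds with probability tending to $1$, as $n\to\infty$ through the multiples of $2s$. Every placement of $G(n,p)$ has a twist of size at least $(1-\eps)^2n\sqrt p$.
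\end{lemma}

\begin{proof}
By Theorem~\ref{known:lis}, there is $\mu$ with $\Ex L(\mu)>(2-\eps)\sqrt\mu$. Take two disjoint arcs with $s$ vertices each, and join each pair from different arcs independently with probability $p:=\mu/s^2$. Let $Y$ be the size of the largest twist. As $s\to\infty$, the number of edges converges to a Poisson variable with mean $\mu$. With probability tending to $1$ the edges form a matching, in which case they define a uniformly random permutation. So $Y$ converges in distribution to $L(\mu)$. By Fatou's lemma, we can fix $s$ with $p<1$ and $\Ex Y\geq(2-\eps)\sqrt\mu$.

Let $n=2Ns$, and fix an ordering of the vertices. Split it into consecutive intervals $A_1,\dots,A_N,B_1,\dots,B_N$ of size $s$. Let $Y_{i,j}$ be the size of the largest twist between $A_i$ and $B_j$. These are independent copies of $Y$, each at most $s$. Let $k:=\lfloor\eps N\rfloor$, and consider the variables $Y_{i,i+j}$ with $1\leq i\leq N-k$ and $1\leq j\leq k$. By Hoeffding's inequality, their average is at least $(2-2\eps)\sqrt\mu$, except with probability $e^{-\Omega(n^2)}$. There are only $n!$ orderings, so with probability tending to $1$ this holds for all of them.

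In that case, each ordering has some $j$ with
\[\sum_{i=1}^{N-k}Y_{i,i+j}\geq(1-\eps)^2\,2N\sqrt\mu=(1-\eps)^2n\sqrt p\enspace.\]
The union of the corresponding twists is a twist.
\end{proof}

Given a large $\gamma$, let $n$ be the largest multiple of $2s$ with $(1+\eps)pn^2/12\leq\gamma$. By Theorem~\ref{known:genus} and Lemma~\ref{lem:lower}, some graph in $\GS_\gamma$ has book thickness at least
\[(1-\eps)^2n\sqrt p=(1-o(1))\frac{(1-\eps)^2}{\sqrt{1+\eps}}\sqrt{12\gamma}\enspace.\]
Given a large $m$, take instead the largest multiple $n$ of $2s$ with $(1+\eps)pn^2/2\leq m$. This gives the same bound for $\EE_m$, with $\sqrt{2m}$ in place of $\sqrt{12\gamma}$. Theorems~\ref{thm:genus} and~\ref{thm:edges} are now proved.

\section{Constructions of Planar Partitions}\label{sec:thickness}

We prove Theorem~\ref{thm:thickness} by bounding a linear program and then rounding it. A \emph{rooted clique} is an edge or a triangle with one vertex chosen as its root. A \emph{fractional decomposition} of $G$ gives nonnegative weights to the rooted cliques so that the cliques containing any given edge have total weight $1$. The \emph{load} of a vertex is the total weight of the rooted cliques in which it is a non-root vertex. Let $\Lambda(G)$ be the least possible maximum load.

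\subsection{The Fractional Problem}

The next lemma balances edges against triangles. A related balance, without vertex loads, appears in the work of Balogh and Wigal \cite{BW} on edge-disjoint triangles. Our argument is a weighted form of the degree-sum proof of Mantel's theorem.

\begin{lemma}\label{lem:lp}
The parameter $\Lambda$ does not increase under taking subgraphs. If $G$ is a connected graph of minimum degree at least $2$, with $n$ vertices, $m$ edges and genus $\gamma$, then
\[\Lambda(G)\leq\tfrac12\sqrt m\qquad\text{and}\qquad\Lambda(G)\leq\sqrt{(4\gamma+2n)/3}\enspace.\]
\end{lemma}

\begin{proof}
By linear programming duality, $\Lambda(G)$ is the maximum of $\sum_ez_e$ over all probability distributions $y$ on $V(G)$ and all $z\in\mathbb{R}^{E(G)}$ such that
\begin{align*}
z_{uv}&\leq\min\{y_u,y_v\}&&\text{for each edge }uv,\\
z_{uv}+z_{uw}+z_{vw}&\leq y_u+y_v&&\text{for each triangle $uvw$ with root $w$.}
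\end{align*}
Any two edges of a rooted triangle can be assigned to distinct non-root ends. So a triangle constraint follows from the edge constraints if $z$ vanishes on an edge of the triangle. This has two consequences. First, a feasible solution for a subgraph extends by zeros to one for $G$, which proves the first assertion. Second, negative entries of $z$ can be replaced by $0$.

Take an optimal solution with $z\geq0$. Let $b_{uv}:=z_{uv}/\sqrt{y_uy_v}$ if $uv$ is an edge with $y_uy_v>0$. Let $b_{uv}:=0$ for all other pairs, including those with $u=v$. Then $0\leq b_{uv}\leq1$, and $z_{uv}=b_{uv}\sqrt{y_uy_v}$ for every edge. We claim that for all vertices $u,v,w$,
\begin{equation}\label{eq:triple}
b_{uv}+b_{uw}+b_{vw}\leq2\enspace.
\end{equation}
This is clear if one term vanishes. Otherwise $uvw$ is a triangle, and we may assume that $0<y_u\leq y_v\leq y_w$. Let $\rho:=\sqrt{y_u/y_v}\leq1$, $\sigma:=(z_{uv}+z_{uw})/y_v$ and $\tau:=z_{vw}/y_v$. The constraints give $\sigma\leq2\rho^2$ and $\sigma+\tau\leq1+\rho^2$. So the left side of \eqref{eq:triple} is at most
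\[\sigma/\rho+\tau=(\sigma+\tau)+(1/\rho-1)\sigma\leq1+2\rho-\rho^2\leq2\enspace.\]

Choose $u,v,w$ independently according to $y$, and let $\beta:=\Ex\,b_{uv}$. Taking expectations in \eqref{eq:triple} gives $\beta\leq\frac23$. By convexity, $\Ex(b_{uv}b_{uw})\geq\beta^2$. Multiplying \eqref{eq:triple} by $b_{uv}$ and taking expectations therefore gives $\Ex\,b_{uv}^2\leq2\beta-2\beta^2\leq\frac12$. Each edge corresponds to two ordered pairs, so
\[\sum_{e\in E(G)}z_e^2\leq\tfrac14\qquad\text{and}\qquad\sum_{uv\in E(G)}b_{uv}y_uy_v\leq\tfrac13\enspace.\]
By the Cauchy--Schwarz inequality, $\Lambda(G)^2\leq m/4$ and $\Lambda(G)^2\leq\frac13\sum_eb_e$.

Finally, take a cellular embedding of $G$ of genus $\gamma$, with $f$ faces. The sum of $b$ along a facial walk of length $k$ is at most $2(k-2)$. This follows from \eqref{eq:triple} if $k=3$, and from $b\leq1$ if $k\geq4$. Summing over the faces and using Euler's formula, $\sum_eb_e\leq2m-2f\leq2n+4\gamma$.
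\end{proof}

\subsection{Rounding}

If $v$ has degree at most $t$ and $\theta(G-v)\leq t$, then $\theta(G)\leq t$, since each planar subgraph can receive one edge at $v$. In particular, every graph with $m$ edges has thickness at most $\sqrt{2m}$.

The next proof follows the method of Haxell and R\"odl \cite{HR} for rounding fractional packings. The use of graphs $K_{2,s}$ as building blocks goes back to \cite{BHM}.

\begin{lemma}\label{lem:round}
Every $n$-vertex graph $G$ satisfies $\theta(G)\leq\frac12\Lambda(G)+o(n)$.
\end{lemma}

\begin{proof}
Fix $\eps\in(0,\frac12)$. Let $s:=\lceil1/\eps\rceil$ and $\eta:=\eps/(13s)$. Let $\delta>0$ be sufficiently small in terms of $\eps$, and let $n$ be large. The regularity lemma gives a subgraph $G'$ that omits at most $\eps n^2$ edges and has the following form. Its vertices are split into a bounded number of independent \emph{clusters} of equal size $N=\Omega(n)$. Each pair of clusters is either empty, or $\delta$-regular with density at least $\eps$.

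Take a fractional decomposition of $G'$ with all loads at most $\Lambda:=\Lambda(G)$. The \emph{type} of a rooted clique records the cluster of its root and the set of clusters of its other vertices. Let $x_\tau$ be the total weight of type $\tau$. For each type with $x_\tau>0$, we define planar \emph{gadgets} with $6s$ edges.
\begin{itemize}
\item For an edge type, a gadget is a labelled copy of $K_{2,3s}$ in $G'$, with two vertices in the root cluster and $3s$ vertices in the other cluster. Spread the weight $x_\tau/(6s)$ evenly over these gadgets.
\item For a triangle type, a gadget is a labelled bipyramid in $G'$. It consists of a $2s$-cycle that alternates between the two non-root clusters, and two vertices of the root cluster joined to the whole cycle. Spread the weight $x_\tau/(2s)$ evenly over these gadgets.
\end{itemize}
The \emph{usage} of an edge or vertex is the total weight of the gadgets that contain it. Type $\tau$ contributes a total usage of $x_\tau$ to the edges of each of its pairs of clusters. So the average usage of the edges in each nonempty pair is $1$. Type $\tau$ also contributes $x_\tau/2$ to the vertices of each non-root cluster, and at most $x_\tau/s$ to those of the root cluster. The types rooted in one cluster have total weight at most $nN$. So the average usage of the vertices in each cluster is at most $T:=\lceil\Lambda/2+n/s\rceil$.

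We show that the usage is nearly even. Let $F$ be a graph with $k$ vertices, assigned to clusters so that its edges lie in nonempty pairs. By the counting lemma, the number of homomorphisms from $F$ to $G'$ that respect the assignment is $(\pi+O(|E(F)|\,\delta))N^k$, where $\pi$ is the product of the densities over the edges of $F$. Only $O(N^{k-1})$ of them are not injective. In particular, each type has $\Omega(n^k)$ gadgets, where $k$ is their number of vertices.

Apply this count to the graph of a gadget, and to two copies of it glued along one labelled edge or vertex. This gives the first two moments of the number of gadgets that send this edge or vertex to a uniformly random edge of its pair, or vertex of its cluster. The ratio of the second moment to the squared mean tends to $1$ as $\delta\to0$ and $n\to\infty$. So, for a uniformly random gadget of a given type, the image of each labelled edge or vertex is within $\ell_1$-distance $\eta$ of uniform.

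The total weight of the gadgets is $|E(G')|/(6s)$. Hence the excess of usage over $1$, summed over the edges, is at most $\eta n^2$. The same holds for the excess over $T$, summed over the vertices. Reduce the gadget weights by at most $2\eta n^2$ in total, so that every edge has usage at most $1$ and every vertex has usage at most $T$.

Form a hypergraph on the set $E(G')\cup(V(G')\times\{1,\dots,T\})$. For each gadget $F$ and each colour $c\in\{1,\dots,T\}$, include the hyperedge $E(F)\cup(V(F)\times\{c\})$, with $1/T$ times the weight of $F$. Hyperedges have size at most $9s+2$, and the total weight at each element is at most $1$. A gadget with $k$ vertices has weight $O(n^{2-k})$, so the gadgets through $j$ given vertices have total weight $O(n^{2-j})$. Two edges span at least three vertices, and $T\geq n/s$. So the hyperedges through any two elements have total weight $O(1/n)$.

By Theorem~\ref{known:kahn}, there is a matching whose gadgets cover at least
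\[(1-\eta)\bigl(|E(G')|-12s\eta n^2\bigr)\geq|E(G')|-\eps n^2\]
edges. The gadgets of one colour in this matching are vertex-disjoint, so their union is planar. At most $2\eps n^2$ edges of $G$ are uncovered. Therefore $\theta(G)\leq T+2\sqrt\eps\,n$, and $\eps$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:thickness}}

Fix $\eps>0$. Let $t:=\lceil(1+\eps)\sqrt{m/16}\rceil$ for the class $\EE_m$, and let $t:=\lceil(1+\eps)\sqrt{\gamma/3}\rceil$ for the class $\GS_\gamma$. Suppose that the class contains a graph of thickness greater than $t$. Take such a graph $G$ with the least number $n$ of vertices. Then $G$ is connected and has minimum degree greater than $t$. So $n>t$, and $tn/2$ is at most $m$ or at most $3n+6\gamma$, respectively. In both cases $n=O(t)$.

Lemmas~\ref{lem:lp} and~\ref{lem:round} give $\theta(G)\leq\frac14\sqrt m+o(t)$ in the first case, and $\theta(G)\leq\sqrt{\gamma/3}+o(t)$ in the second. For large $t$ this is a contradiction, which proves the upper bounds.

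For the lower bounds, let $a:=\lfloor\sqrt m\rfloor$. Then $K_{a,a}\in\EE_m$, and each of its planar subgraphs has at most $4a$ edges. So $\theta(\EE_m)\geq a/4$. With $h:=h(\gamma)$, we have $K_h\in\GS_\gamma$ \cite{RY}, and each of its planar subgraphs has at most $3h$ edges. So $\theta(\GS_\gamma)\geq(h-1)/6=(1+o(1))\sqrt{\gamma/3}$.\qed

\section{Open Problems}\label{sec:open}

\paragraph{Error Terms:} Our results are asymptotic. They do not decide whether $\bt(\GS_\gamma)=h(\gamma)$ exactly, nor whether $\theta(\EE_m)\leq\sqrt{m/16}+O(1)$. Is $\bt(\GS_\gamma)\leq h(\gamma)$ for every $\gamma$? Is $\bt(\EE_m)\leq\sqrt{2m}$ for every $m$?

\paragraph{Geometric Thickness:} Geometric thickness lies between thickness and book thickness. Its maximum on $\EE_m$ therefore lies between $(\frac14-o(1))\sqrt m$ and $(\sqrt2+o(1))\sqrt m$, and its maximum on $\GS_\gamma$ lies between $(\frac16-o(1))h(\gamma)$ and $(1+o(1))h(\gamma)$. The correct constants, which are also asked for in \cite{DW}, remain unknown.

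\paragraph{Nonorientable Surfaces:} Lemma~\ref{lem:surface} uses orientability to ensure that parallel links are nested. Is the maximum book thickness on the nonorientable surface of Euler genus $g$ equal to $(1+o(1))\sqrt{6g}$?

\begin{thebibliography}{99}\small
\bibitem{AG} D. Archdeacon and D. A. Grable. The genus of a random graph. \emph{Discrete Math.} 142:21--37, 1995.
\bibitem{BW} J. Balogh and M. C. Wigal. Packing edge disjoint cliques in graphs. arXiv preprint, 2025.
\bibitem{BHM} L. W. Beineke, F. Harary and J. W. Moon. On the thickness of the complete bipartite graph. \emph{Proc. Cambridge Philos. Soc.} 60:1--5, 1964.
\bibitem{Framed} M. A. Bekos, G. Da Lozzo, S. Griesbach, M. Gronemann, F. Montecchiani and C. Raftopoulou. Book embeddings of nonplanar graphs with small faces in few pages. arXiv:2003.07655, 2020.
\bibitem{Four} M. A. Bekos, M. Kaufmann, F. Klute, S. Pupyrev, C. Raftopoulou and T. Ueckerdt. Four pages are indeed necessary for planar graphs. \emph{J. Comput. Geom.} 11(1):332--353, 2020.
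\bibitem{BK} F. Bernhart and P. C. Kainen. The book thickness of a graph. \emph{J. Combin. Theory Ser. B} 27:320--331, 1979.
\bibitem{DH} A. M. Dean and J. P. Hutchinson. Relations among embedding parameters for graphs. In \emph{Graph Theory, Combinatorics, and Applications}, vol.~1, pp.~287--296. Wiley, 1991.
\bibitem{DHS} A. M. Dean, J. P. Hutchinson and E. R. Scheinerman. On the thickness and arboricity of a graph. \emph{J. Combin. Theory Ser. B} 52:147--151, 1991.
\bibitem{DW} V. Dujmovi\'c and D. R. Wood. Graph treewidth and geometric thickness parameters. \emph{Discrete Comput. Geom.} 37(4):641--670, 2007.
\bibitem{Endo} T. Endo. The pagenumber of toroidal graphs is at most seven. \emph{Discrete Math.} 175:87--96, 1997.
\bibitem{GM} S. Guillemot and D. Marx. Finding small patterns in permutations in linear time. In \emph{Proc. SODA 2014}, pp.~82--101.
\bibitem{Hammersley} J. M. Hammersley. A few seedlings of research. In \emph{Proc. 6th Berkeley Symp. Math. Statist. Probab.}, vol.~1, pp.~345--394, 1972.
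\bibitem{HR} P. E. Haxell and V. R\"odl. Integer and fractional packings in dense graphs. \emph{Combinatorica} 21:13--38, 2001.
\bibitem{HI} L. S. Heath and S. Istrail. The pagenumber of genus $g$ graphs is $O(g)$. \emph{J. ACM} 39:479--501, 1992.
\bibitem{Kahn} J. Kahn. A linear programming perspective on the Frankl--R\"odl--Pippenger theorem. \emph{Random Structures Algorithms} 8:149--157, 1996.
\bibitem{KLM} M. Kiwi, M. Loebl and J. Matou\v{s}ek. Expected length of the longest common subsequence for large alphabets. \emph{Adv. Math.} 197:480--498, 2005.
\bibitem{LS} B. F. Logan and L. A. Shepp. A variational problem for random Young tableaux. \emph{Adv. Math.} 26:206--222, 1977.
\bibitem{Lovasz} L. Lov\'asz. \emph{Large Networks and Graph Limits}. Amer. Math. Soc., 2012.
\bibitem{MalitzEdges} S. M. Malitz. Graphs with $E$ edges have pagenumber $O(\sqrt E)$. \emph{J. Algorithms} 17:71--84, 1994.
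\bibitem{MalitzGenus} S. M. Malitz. Genus $g$ graphs have pagenumber $O(\sqrt g)$. \emph{J. Algorithms} 17:85--109, 1994.
\bibitem{RY} G. Ringel and J. W. T. Youngs. Solution of the Heawood map-coloring problem. \emph{Proc. Nat. Acad. Sci. USA} 60:438--445, 1968.
\bibitem{RT} V. R\"odl and R. Thomas. On the genus of a random graph. \emph{Random Structures Algorithms} 6:1--12, 1995.
\bibitem{Sepp} T. Sepp\"al\"ainen. Increasing sequences of independent points on the planar lattice. \emph{Ann. Appl. Probab.} 7:886--898, 1997.
\bibitem{VK} A. M. Vershik and S. V. Kerov. Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tables. \emph{Soviet Math. Dokl.} 18:527--531, 1977.
\bibitem{XZ} B. Xu and X. Zha. Thickness and outerthickness for embedded graphs. arXiv:1512.04995, 2015.
\bibitem{Y89} M. Yannakakis. Embedding planar graphs in four pages. \emph{J. Comput. System Sci.} 38:36--67, 1989.
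\bibitem{Y20} M. Yannakakis. Planar graphs that need four pages. \emph{J. Combin. Theory Ser. B} 145:241--263, 2020.
\end{thebibliography}

\end{document}
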